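\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\title{Partial regularity at the breakdown of the subcritical EPDiff equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the size of the singular set for the EPDiff equation on $\R^n$, and for its incompressible version, with inertia operator $A=(\sigma-\Delta)^k$ of real order $1\le k<n/2+1$. No symmetry or sign condition is imposed. For $k>n/2$ we prove that every smooth solution of finite energy stays smooth, up to the time of breakdown, outside a closed set of zero capacity and of Hausdorff dimension at most $n+2-2k$. For $k\le n/2$ we prove the same under a bound on the blowup rate that covers all Type~I singularities. For Type~I singularities the dimension is strictly less than $n+2-2k$, and we show that the largest integer below this number is attained. For $k>n/2$ and $\sigma=1$ we also continue the solution for all time as a dissipative solution with a controlled singular set. The equations have no smoothing, so the proof works in Lagrangian coordinates: regularity near a particle follows from one integral along its trajectory, and conservation of energy makes this integral finite for most trajectories in the sense of capacity.
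\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{The EPDiff equation:}
This article concerns the singularities of the EPDiff equation
\begin{equation}\label{epdiff}
\Omega_t+\nabla_U\Omega+(\nabla U)^T\Omega+\dv(U)\Omega=0,\qquad \Omega=AU,
\end{equation}
for a time-dependent vector field $U$ on $\R^n$. We take the Sobolev inertia operator $A=(\sigma-\Delta)^k$, with $\sigma\in\{0,1\}$ and $k$ real. Equation \eqref{epdiff} describes the geodesics of the right-invariant $H^k$ metric on the diffeomorphism group \cite{Arnold,HM}. For $\sigma=k=1$ it is the $n$-dimensional Camassa--Holm equation \cite{CH}, and the order $k=2$ is a standard choice in image registration \cite{Beg}. We treat in parallel the geodesic equation on the volume-preserving subgroup,
\begin{equation}\label{incomp}
\Omega_t+\nabla_U\Omega+(\nabla U)^T\Omega=-\nabla\pi,\qquad \dv U=0,\qquad \Omega=AU.
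\end{equation}
For $\sigma=k=1$ this is the Lagrangian averaged Euler (Euler-alpha) equation \cite{HMR}. Both equations conserve the energy $\int AU\cdot U\,dx$.

\paragraph{Known results on breakdown and on singular sets:}
For $\sigma=1$, smooth solutions of \eqref{epdiff} are global when $k>n/2+1$ \cite{MM,BEK,BV}, and on the circle this persists at $k=3/2$ \cite{PW,BKP}. Below the critical order $n/2+1$, breakdown was established for the Camassa--Holm equation in \cite{CE}, and in higher dimensions for $k=0,1,2$ in \cite{CL,LYZ,BPV24}. Bauer, Preston and Valletta \cite{BPV25} then found radial solutions that break down for $A=(-\Delta)^k$ and every integer $k<n/2+1$. Together with Habermann they extended this to all real $k\in[1,n/2+1)$ \cite{BHPV}.

These theorems produce particular singular solutions. They leave open what breakdown can look like in general: how much of the solution is lost, and whether the rest can be continued. For $n=k=1$ there are detailed answers \cite{BC,KKY}, which rest on the special structure of that case. For the Navier--Stokes equations the corresponding question is addressed by the partial regularity theory of Scheffer \cite{Scheffer} and Caffarelli, Kohn and Nirenberg \cite{CKN}. With hyperdissipation, the bound on the dimension of the singular set decreases to zero at the critical exponent \cite{KP,CDM}. That theory depends on parabolic smoothing, whereas \eqref{epdiff} and \eqref{incomp} are reversible in time. For the Euler equations there are localized blowup criteria \cite{CW} and results on the dimension of energy concentration \cite{LS}. We know of no bound on the singular set of \eqref{epdiff} or \eqref{incomp} in dimension $n\ge2$.

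\paragraph{Main Contributions:}
Let $U$ be smooth on $[0,T)\times\R^n$. A point $x$ is \emph{regular} if there is a ball around $x$ on which every spatial derivative of $U(t)$ stays bounded as $t\nearrow T$. The other points form the \emph{singular set} $S$, which is closed. Put
\[
\alpha:=n+2-2k,
\]
so that the critical order corresponds to $\alpha=0$. Our main result is the following.

\begin{theorem*}[Theorem~\ref{main} in Section~\ref{sec:main}]
Let $1\le k<n/2+1$, and let $U$ be a smooth solution of \eqref{epdiff} or \eqref{incomp} on $[0,T)$ with bounded energy, where $T<\infty$. If $k\le n/2$, assume in addition that $\int_0^T\|\nabla U\|_{L^\infty}^\theta\,dt<\infty$ for some $\theta\in(1-2/\alpha,1)$. Then $S$ has zero capacity of order $\alpha$. In particular $S$ has Lebesgue measure zero, and
\[
\dim_H S\le n+2-2k.
\]
\end{theorem*}

For example, the singular set of any smooth $H^2$ geodesic in three dimensions is polar in the sense of Newtonian potential theory, so its dimension is at most one. For the three-dimensional Camassa--Holm and averaged Euler equations, $S$ is a null set whenever $\|\nabla U\|_{L^\infty}\le C(T-t)^{-\gamma}$ with $\gamma<3$. For the two-dimensional Camassa--Holm equation any power $\gamma$ is allowed.

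Three further results accompany this theorem.
\begin{itemize}
\item If the singularity is of Type~I, meaning $\|\nabla U\|_{L^\infty}\le C/(T-t)$, then $\dim_HS<\alpha$ for every $k\in[1,n/2+1)$ (Theorem~\ref{typeone}).
\item For every such $k$ there is a Type~I solution of \eqref{epdiff} whose singular set contains an affine subspace of dimension $\lceil\alpha\rceil-1$ (Proposition~\ref{sharp}). Hence $\lceil\alpha\rceil-1$ is exactly the largest dimension of a submanifold on which a Type~I singularity can form.
\item For $k>n/2$ and $\sigma=1$ the solution continues for all time as a dissipative solution, smooth in space outside a closed set whose capacity at time $t$ is $O((t-T)^2)$. For \eqref{incomp} this set has measure zero at every time (Theorem~\ref{continuation}).
\end{itemize}

The proofs combine two criteria, given in Section~\ref{sec:criteria}. The first says that the solution stays smooth in a tube around a particle as long as a maximal function of $\nabla U$ is integrable along that single trajectory. The second finds such a trajectory ending in any given set of positive capacity. Integrating maximal functions along trajectories is a method of Crippa and De Lellis \cite{CD}. Its one-sided form for $W^{1,p}$ fields with $p>n$ appears in \cite{CC}, and Vasseur \cite{Vasseur} used a related idea for the Navier--Stokes equations. Weights damped by a maximal function come from Bresch and Jabin \cite{BJ}. Here such weights are used to make a Riesz energy monotone, and a shrinking tube takes the place of parabolic smoothing.

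\paragraph{Future Directions:}
We have not removed the rate condition for $k\le n/2$, and we have not shown that the continuation is a weak solution across its singular set. Section~\ref{sec:future} discusses these points.

\section{Background}\label{sec:background}

Throughout, $1\le k<n/2+1$, so that $0<\alpha\le n$. We write $B(x,r)$ for open balls, $B_r=B(0,r)$, and $H^\infty=\bigcap_\ell H^\ell(\R^n)$.

\subsection{Momentum transport formulation}

A \emph{classical solution} on $[0,T)$ is one for which $U$ and $\Omega$ are smooth and $\nabla U$ is bounded on $[0,T']\times\R^n$ for each $T'<T$. Such a field grows at most linearly, so its flow $\eta$ exists. Moreover $AU$ is defined by duality, because $A$ maps test functions to functions of size $O(|y|^{-n-2})$. By \emph{bounded energy} we mean
\begin{equation}\label{energy}
\|U(t)\|_{H^k(B(x,1))}\le E\,(1+|x|)\qquad\text{for all }t<T,\ x\in\R^n.
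\end{equation}
For $\sigma=1$, conservation of energy gives \eqref{energy} for smooth solutions of finite energy on $\R^n$, on $\mathbb T^n$, and on $\R^j\times\mathbb T^{n-j}$, regarded as periodic fields on $\R^n$. For $\sigma=0$, \eqref{energy} holds if $\nabla U$ is bounded in $\dot H^{k-1}\subset L^{2n/\alpha}$ and the mean of $U$ over $B_1$ is bounded. That mean vanishes for radial fields.

For \eqref{epdiff} let $W=\Omega$. For \eqref{incomp} let $W=d\Omega$ be the matrix $W_{ij}=\partial_i\Omega_j-\partial_j\Omega_i$. In both cases
\begin{equation}\label{transport}
W_t+\nabla_UW=\mathcal B(\nabla U,W)
\end{equation}
for a fixed bilinear map $\mathcal B$. If $X$ sends the position of a particle at time $t$ to its position at time $t_0$, then
\begin{equation}\label{cauchy}
W(t)=\det(\nabla X)\,(\nabla X)^T\,(W(t_0)\circ X),\qquad\text{respectively}\qquad W(t)=(\nabla X)^T\,(W(t_0)\circ X)\,\nabla X.
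\end{equation}

In Section~\ref{sec:continuation} we will need the regularized inertia operators $A_\eps=A(1-\eps\Delta)$, $0\le\eps\le1$. For a solution with inertia operator $A_\eps$, the velocity and $W$ are related by
\begin{equation}\label{elliptic}
PU=\cD W,\qquad (P,\cD)=(A_\eps,\mathrm{id})\ \text{ for \eqref{epdiff}},\qquad (P,\cD)=(A_\eps\Delta,\dv)\ \text{ for \eqref{incomp}}.
\end{equation}
The following facts are standard; compare \cite{MM,BEK}.

\begin{lemma}\label{lwp}
Let $\sigma=1$. Put $\mathcal K=A_\eps^{-1}$ for \eqref{epdiff} and $\mathcal K=\mathbb PA_\eps^{-1}$ for \eqref{incomp}, where $\mathbb P$ is the Leray projection. For each $V(0)\in H^\infty$, the system
\begin{equation}\label{impulse}
V_t+\nabla_UV+(\nabla U)^TV+\dv(U)V=0,\qquad U=\mathcal KV,
\end{equation}
has a unique maximal solution in $C^\infty([0,T);H^\infty)$. The field $U$ solves \eqref{epdiff}, respectively \eqref{incomp}, with inertia operator $A_\eps$, and $W=V$, respectively $W=dV$. The energy $\langle A_\eps U,U\rangle=\langle\mathcal KV,V\rangle$ is conserved. If $T<\infty$, then $\int_0^T\|\nabla U\|_{L^\infty}dt=\infty$. In particular $T=\infty$ when $\eps>0$ and $k>n/2$.
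\end{lemma}

\begin{proof}
Since $\mathcal K$ gains two derivatives, the usual iteration of linear transport equations gives local existence and uniqueness in $H^\ell$ for $\ell>n/2+1$. The Moser inequalities give
\[
\tfrac d{dt}\|V\|_{H^\ell}\le C_\ell\big(\|\nabla U\|_{L^\infty}+\|V\|_{L^\infty}\big)\|V\|_{H^\ell},
\]
and along trajectories $\|V\|_{L^\infty}$ grows at most by the factor $\exp(C\int\|\nabla U\|_{L^\infty})$. This proves the continuation criterion. For a fixed field $\phi$ we have
\begin{equation}\label{weakform}
\tfrac d{dt}\langle V,\phi\rangle=\langle V,\nabla_U\phi-\nabla_\phi U\rangle,
\end{equation}
so $\langle V_t,U\rangle=0$ and the energy is conserved. In the incompressible case $V-\mathbb PV$ is a gradient, which only changes the pressure. Finally, for $\eps>0$ and $k>n/2$ the energy controls $\|\nabla U\|_{L^\infty}$.
\end{proof}

\subsection{Maximal functions and capacity}

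For a finite positive measure $\nu$ with compact support, define
\[
\cE(\nu)=\iint\frac{d\nu(x)\,d\nu(y)}{|x-y|^{\alpha}}\quad\text{if }k>1,\qquad\qquad \cE(\nu)=\Big\|\frac{d\nu}{dx}\Big\|_{L^2}^2\quad\text{if }k=1.
\]
In the second case $\cE(\nu)=\infty$ if $\nu$ has no density. The \emph{capacity of order $\alpha$} of a compact set $K$ is $\Cp(K)=1/\inf\cE(\mu)$, the infimum being over probability measures on $K$. For a closed set we take the supremum over its compact subsets. When $k=1$, capacity is Lebesgue measure. In general $|K|^{\alpha/n}\le C\Cp(K)$, and by Frostman's lemma a closed set of zero capacity has Hausdorff dimension at most $\alpha$ \cite[Chapter 8]{Mattila}.

We use the maximal functions
\[
M_q[f](x)=\sup_{\rho>0}\Big(\frac1{|B_\rho|}\int_{B(x,\rho)}|f|^q\Big)^{1/q}.
\]
Fix $p>n$ and put $\kappa=n/p\in(0,1)$. We call a number $g\ge0$ a \emph{Morrey bound} for $U$ at $x$ if
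\begin{equation}\label{morrey}
|U(y)-U(z)|\le g\,\big(|y-z|+|z-x|^\kappa|y-z|^{1-\kappa}\big)\qquad\text{for all }y\in\R^n,\ |z-x|\le1.
\end{equation}
Morrey's inequality on the ball of radius $|z-x|+|y-z|$ around $x$ shows that $CM_p[\nabla U](x)$ is a Morrey bound. Taking $z=x$ in \eqref{morrey} gives
\begin{equation}\label{onesided}
|U(y)-U(x)|\le g\,|y-x|\qquad\text{for all }y\in\R^n.
\end{equation}

The next estimate is of a type familiar in potential theory \cite{AH}.

\begin{lemma}\label{trace}
If $0<q<2n/\alpha$, then $\int M_q[f]\,d\nu\le C\|f\|_{H^{k-1}}\,\cE(\nu)^{1/2}$.
\end{lemma}

\begin{proof}
For $k=1$ we have $q<2$, so $M_q$ is bounded on $L^2$ and the Cauchy--Schwarz inequality applies.

Let $\beta=k-1\in(0,n/2)$, and write $f=I_\beta f_0$, where $I_\beta$ is the Riesz potential and $\|f_0\|_{L^2}\le\|f\|_{H^{k-1}}$. Since $\frac12-\frac\beta n=\frac\alpha{2n}<\frac1q$, we can choose $q_0\in(1,2)$ with $\frac1{q_0}-\frac\beta n\le\frac1q$. Put $h=M_{q_0}[f_0]$. Then $|f_0|\le h$ almost everywhere and $\|h\|_{L^2}\le C\|f_0\|_{L^2}$.

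Fix a ball $B=B(x,\rho)$ and split $f_0$ into its parts inside and outside $2B$. On $B$, the potential of the outer part is at most $CI_\beta h(x)$. By the Hardy--Littlewood--Sobolev and H\"older inequalities, the $L^q$ mean over $B$ of the potential of the inner part is at most
\[
C\rho^\beta\Big(\frac1{|2B|}\int_{2B}|f_0|^{q_0}\Big)^{1/q_0}\le C\rho^\beta\inf_Bh\le CI_\beta h(x).
\]
Thus $M_q[f]\le CI_\beta h$ at every point. Finally $\int I_\beta h\,d\nu\le\|h\|_{L^2}\|I_\beta\nu\|_{L^2}$, and $\|I_\beta\nu\|_{L^2}^2=c\,\cE(\nu)$ because $n-2\beta=\alpha$.
\end{proof}

\section{Two regularity criteria for the EPDiff equation}\label{sec:criteria}

The first criterion, Theorem~\ref{criterion}, deduces smoothness in a tube from information along its central trajectory. The second, Proposition~\ref{good}, finds trajectories to which the first applies.

\subsection{A localized Green function}

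We begin by expressing $\nabla U$ through the values of $W$ in a small ball and an average of $U$.

\begin{lemma}\label{green}
For $0<\delta\le1$ and $0\le\eps\le1$ there are kernels $\psi_\delta$ and $\varphi_\delta$ such that every smooth solution of \eqref{elliptic} with $U$ of at most linear growth satisfies
\begin{equation}\label{representation}
\nabla U=\psi_\delta*W+\varphi_\delta*U.
\end{equation}
They have the following properties, uniformly in $\eps$.
\begin{enumerate}
\item The kernel $\psi_\delta$ is supported in $B_\delta$, and $\|\psi_\delta\|_{L^1}\le C\delta$. Convolution with $\psi_\delta$ maps $L^\infty$ to $C^{1/2}$, and $C^a$ to $C^{a+1}$ for non-integer $a>0$, with norms that may depend on $\delta$.
\item We have $\int\varphi_\delta=0$ and $|\nabla^\ell\varphi_\delta(y)|\le C_\ell\,\delta^{-n-1-\ell}(1+|y|/\delta)^{-n-2}$ for all $\ell\ge0$.
\end{enumerate}
\end{lemma}

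\begin{proof}
Let $\iota\in\{0,1\}$ be the order of $\cD$, and let $b=\delta^2/(\delta^2+\eps)\in(0,1]$. The rescaled fields $\tilde U=U(\delta\,\cdot)$ and $\tilde W=W(\delta\,\cdot)$ satisfy $\tilde P\tilde U=b\,\delta^{2k+\iota}\cD\tilde W$, where $\tilde P$ has the symbol
\[
\tilde p(\xi)=(\sigma\delta^2+|\xi|^2)^k\,\big(b+(1-b)|\xi|^2\big)\,(-|\xi|^2)^\iota.
\]
Take $\zeta\in C_c^\infty$ equal to $1$ on $B_1$, and let $\Gamma$ have Fourier transform $(1-\zeta)/\tilde p$. This function is bounded in the symbol class $S^{-2k-2\iota}$, uniformly in $\delta$ and $\eps$. Take $\chi\in C_c^\infty(B_1)$ equal to $1$ near the origin. Then $(1-\chi)\Gamma$ is bounded in the Schwartz class, so $\psi=\chi\Gamma$ also has Fourier transform bounded in $S^{-2k-2\iota}$. The Fourier transform of $\nabla\cD\psi$ is therefore bounded in $S^{-1}$. It follows that $\nabla\cD\psi$ is bounded in $L^1$ and has the stated mapping properties \cite[Chapter VI]{Stein}.

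Next, $\tilde P\psi$ is the Dirac mass minus the function
\[
\Phi=\check\zeta+\tilde P\big((1-\chi)\Gamma\big).
\]
For $k=1$ the symbol $\tilde p$ is a polynomial. For $k>1$ its derivatives of order at most $n+2$ are bounded on $B_1$ by the integrable function $C(1+|\xi|^{2k-n-2})$. In either case $\xi^\gamma\hat\Phi$ has $n+2$ integrable derivatives for every multi-index $\gamma$. Hence each derivative of $\Phi$ is $O((1+|y|)^{-n-2})$, uniformly in $\delta$ and $\eps$.

Convolving $\tilde P\psi$ with $\tilde U$ gives $\tilde U=b\,\delta^{2k+\iota}(\cD\psi)*\tilde W+\Phi*\tilde U$. Differentiating and scaling back, we obtain \eqref{representation} with
\[
\psi_\delta=b\,\delta^{2k+\iota-1-n}(\nabla\cD\psi)(\cdot/\delta),\qquad\varphi_\delta=\delta^{-1-n}(\nabla\Phi)(\cdot/\delta).
\]
Since $2k+\iota-1\ge1$, the stated bounds follow.
\end{proof}

\subsection{Regularity near a single trajectory}

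In this subsection and the next, $U$ is a classical solution on a compact time interval. We allow the inertia operator to jump finitely many times among the operators $A_\eps$, provided $W$ is continuous at the jumps. Equations \eqref{transport}--\eqref{elliptic} remain valid.

\begin{theorem}\label{criterion}
Let $x(t)$ be a trajectory on $[t_0,t_1]$, where $t_1-t_0\le\tau$. Let $g$ be a bounded measurable function such that $g(t)$ is a Morrey bound for $U(t)$ at $x(t)$, and suppose that
\[
\int_{t_0}^{t_1}g(t)\,dt\le\lambda.
\]
Put $W_0=1+\sup_{B(x(t_0),1)}|W(t_0)|$. There is $c\in(0,1]$, depending only on $n,k,\kappa,\lambda,\tau$, such that for all $\ell$ and all $t\in[t_0,t_1]$,
\[
\|U(t)\|_{C^\ell(B(x(t),\,c/W_0))}+\|W(t)\|_{C^\ell(B(x(t),\,c/W_0))}\le C_\ell.
\]
The constant $C_\ell$ depends only on these parameters, on $\ell$, on $\|W(t_0)\|_{C^{\ell+1}(B(x(t_0),1))}$, and on a bound for
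\[
E_1=\sup_t\int|U(t,y)|\,(1+|y-x(t)|)^{-n-2}\,dy.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: a shrinking tube.} Let $\Lambda(t)=\int_{t_0}^tg$ and $\rho(t)=r_0e^{-2\Lambda(t)}$, where $r_0\le1$ will be chosen below. By \eqref{onesided}, any other trajectory $z(t)$ satisfies $|\dot z-\dot x|\le g|z-x|$. For $t\le t'$ this gives
\begin{equation}\label{inward}
\frac{|z(t)-x(t)|}{\rho(t)}\le e^{-(\Lambda(t')-\Lambda(t))}\,\frac{|z(t')-x(t')|}{\rho(t')}.
\end{equation}
In particular each tube $\mathcal T_a=\{(t,z):|z-x(t)|<a\rho(t)\}$, $0<a\le1$, is invariant under the backward flow.

\emph{Step 2: a bound for $W$.} Let $w(t)$ be the supremum of $|W(t)|$ over $B(x(t),\rho(t))$. It is continuous in $t$. For $z$ in this ball, apply Lemma~\ref{green} with $\delta=\rho(t)-|z-x(t)|$. Since $\int\varphi_\delta=0$, inequality \eqref{morrey} gives
\begin{equation}\label{gradient}
|\nabla U(t,z)|\le C\delta\,w(t)+\int|\varphi_\delta(z-y)|\,|U(t,y)-U(t,z)|\,dy\le Cr_0\,w(t)+Cg(t)\Big(\frac{\rho(t)}\delta\Big)^\kappa.
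\end{equation}
Now let $z(\cdot)$ be a trajectory that lies in $\mathcal T_1$ at time $t'$. By \eqref{inward}, at each earlier time $t$ we have $\delta/\rho(t)\ge1-e^{-(\Lambda(t')-\Lambda(t))}$. We integrate \eqref{gradient} along the trajectory and substitute $s=\Lambda(t')-\Lambda(t)$:
\[
\int_{t_0}^{t'}|\nabla U(t,z(t))|\,dt\le Cr_0\int_{t_0}^{t'}w\,dt+C\int_0^\lambda(1-e^{-s})^{-\kappa}\,ds.
\]
The last integral is finite because $\kappa<1$. By \eqref{transport} we conclude that
\[
w(t')\le C_1W_0\exp\Big(C_2r_0\int_{t_0}^{t'}w\,dt\Big),
\]
with $C_1,C_2\ge1$ depending only on $n,k,\kappa,\lambda$. Choose $r_0=1/(4C_1C_2(1+\tau)W_0)$. As long as $w\le2C_1W_0$, the exponential is at most $e^{1/2}<2$. By continuity, $w\le2C_1W_0$ on all of $[t_0,t_1]$.

\emph{Step 3: higher derivatives.} Fix a sequence $1=a_0>a_1>\dots>1/2$. The time slices of $\mathcal T_{a_i}$ and $\mathcal T_{a_{i+1}}$ are concentric balls whose radii differ by at least $(a_i-a_{i+1})r_0e^{-2\lambda}$. We use \eqref{representation} with $\delta$ equal to half of this number. All derivatives of $\varphi_\delta*U$ are bounded in the tube in terms of $E_1$.

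By Step 2 and Lemma~\ref{green}, $\nabla U$ is bounded in $C^{1/2}$ on the slices of $\mathcal T_{a_1}$. Suppose that $\nabla U$ is bounded in $C^{i-1/2}$ on the slices of $\mathcal T_{a_i}$. This tube is backward invariant and its slices are convex. The standard estimates for ordinary differential equations therefore bound $\nabla X$ in $C^{i-1/2}$ on each slice, where $X$ is the backward flow to time $t_0$. By \eqref{cauchy}, $W$ is bounded in $C^{i-1/2}$ on these slices. Lemma~\ref{green} then bounds $\nabla U$ in $C^{i+1/2}$ on the slices of $\mathcal T_{a_{i+1}}$.

By induction, all derivatives of $\nabla U$ and $W$ are bounded on $\mathcal T_{1/2}$. The bounds on $\nabla U$ and $E_1$ control $U$ itself. The slices of $\mathcal T_{1/2}$ have radius at least $\frac12r_0e^{-2\lambda}$, which has the form $c/W_0$.
\end{proof}

\subsection{Existence of good trajectories}

The flow may compress a measure by an uncontrolled amount, so Lemma~\ref{trace} cannot be applied directly to the transported measure. We therefore remove mass from each particle at the rate at which it could be compressed.

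\begin{proposition}\label{good}
Let $I$ be a compact interval with $t_1$ as one of its endpoints, and let $X(t,x)$ be the trajectory with $X(t_1,x)=x$. Let $\mu$ be a probability measure on a compact set $K$ with $\cE(\mu)<\infty$. Let $g$ be a bounded Borel function such that $g(t,y)$ is a Morrey bound for $U(t)$ at every $y\in X(t,K)$. Suppose that
\[
\int g(t,\cdot)\,d\nu\le b(t)
\]
for every measure $\nu$ on $X(t,K)$ with mass at most $1$ and $\cE(\nu)\le\cE(\mu)$. Then
\[
\mu\Big\{x:\int_Ig(t,X(t,x))\,dt>1\Big\}\le2n\int_Ib(t)\,dt.
\]
\end{proposition}

\begin{proof}
Let $\Lambda(t,x)\ge0$ be the integral of $g$ along the trajectory $X(\cdot,x)$ between the times $t_1$ and $t$. Let $\nu_t$ be the image under $X(t,\cdot)$ of the measure $e^{-n\Lambda(t,\cdot)}\mu$. We claim that $\cE(\nu_t)\le\cE(\mu)$.

For $k>1$, inequality \eqref{onesided} gives $|X(t,x)-X(t,y)|\ge e^{-\Lambda(t,x)}|x-y|$. Since $\alpha\le n$,
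\[
\cE(\nu_t)\le\iint\frac{e^{\alpha\Lambda(t,x)}\,e^{-n\Lambda(t,x)-n\Lambda(t,y)}}{|x-y|^\alpha}\,d\mu(x)\,d\mu(y)\le\cE(\mu).
\]
For $k=1$ write $\mu=f\,dx$. By \eqref{onesided} we have $|\dv U|\le ng$, so $\det\nabla X\ge e^{-n\Lambda}$ on $K$. Hence $\cE(\nu_t)=\int f^2e^{-2n\Lambda}(\det\nabla X)^{-1}dx\le\cE(\mu)$. This proves the claim.

If $t_*$ is the other endpoint of $I$, then
\[
\int\big(1-e^{-n\Lambda(t_*,x)}\big)\,d\mu(x)=n\int_I\int g(t,\cdot)\,d\nu_t\,dt\le n\int_Ib(t)\,dt.
\]
The integrand on the left exceeds $1/2$ wherever $\Lambda(t_*,x)>1$.
\end{proof}

\section{Partial regularity at the time of breakdown}\label{sec:main}

We can now state the main result in full.

\begin{theorem}\label{main}
Let $1\le k<n/2+1$ and $\sigma\in\{0,1\}$. Let $U$ be a classical solution of \eqref{epdiff} or \eqref{incomp} on $[0,T)$, $T<\infty$, that satisfies \eqref{energy}. Assume that
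\begin{equation}\label{rate}
\int_0^T\|\nabla U(t)\|_{L^\infty}^\theta\,dt<\infty\qquad\text{for some }\theta\in[0,1)\text{ with }\theta>1-\frac2\alpha.
\end{equation}
When $k>n/2$ this holds automatically, with $\theta=0$. Then:
\begin{enumerate}
\item $\Cp(S)=0$. In particular $|S|=0$ and $\dim_HS\le n+2-2k$.
\item The flow $\eta(t)$ converges locally uniformly, as $t\nearrow T$, to a continuous surjection $\eta_T$. This map restricts to a smooth diffeomorphism from $\eta_T^{-1}(\R^n\setminus S)$ onto $\R^n\setminus S$.
\item If $\sigma=1$ and $U$ is an $H^\infty$ solution as in Lemma~\ref{lwp}, then $S$ is compact. It is nonempty if $T$ is the maximal time of existence.
\end{enumerate}
\end{theorem}

For $\alpha>2$, condition \eqref{rate} holds whenever $\|\nabla U\|_{L^\infty}\le C(T-t)^{-\gamma}$ with $\gamma<\alpha/(\alpha-2)$. For $\alpha=2$ any $\gamma$ is allowed. In particular \eqref{rate} always holds for Type~I singularities.

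Section~\ref{sec:bounds} derives Morrey bounds from the energy, and Section~\ref{sec:proof} proves the theorem. Sections~\ref{sec:typeone} and~\ref{sec:sharp} treat Type~I singularities and optimality.

\subsection{Morrey bounds from the energy}\label{sec:bounds}

Put $N(t)=1+\|\nabla U(t)\|_{L^\infty}$, so that $N^\theta$ is integrable. Since $1-\theta<2/\alpha$, we can fix $p>n$ with
\[
q:=p(1-\theta)<\frac{2n}\alpha.
\]

\begin{lemma}\label{bounds}
Under the hypotheses of Theorem~\ref{main},
\begin{equation}\label{speed}
|U(t,x)|\le CN(t)^\theta(1+|x|).
\end{equation}
For each $R\ge1$ there is a Borel function $g$ on $[0,T)\times\overline{B_R}$ with the following properties. It is continuous in $x$ and bounded on compact time intervals. Each value $g(t,x)$ is a Morrey bound for $U(t)$ at $x$. For every measure $\nu$ on $\overline{B_R}$ of mass at most $1$,
\begin{equation}\label{gbound}
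\int g(t,\cdot)\,d\nu\le C_R\,N(t)^\theta\big(1+\cE(\nu)^{1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
On a unit ball $H^{k-1}$ embeds in $L^{2n/\alpha}$. Hence \eqref{energy} gives
\[
\|\nabla U\|_{L^p(B(x,1))}\le CN^\theta\|\nabla U\|_{L^q(B(x,1))}^{1-\theta}\le CN^\theta(1+|x|),
\]
and \eqref{speed} follows from Morrey's inequality.

Let $\tilde U$ be the product of $U$ with a fixed cutoff function equal to $1$ on $B_{R+2}$, and put
\[
g=C_R\big(N^\theta+M_p[\nabla\tilde U]\big).
\]
This is continuous in $x$ because $|\nabla\tilde U|^p$ is uniformly continuous. For $C_R$ large, \eqref{morrey} follows from Morrey's inequality when $|y-z|\le1$, and from \eqref{speed} when $|y-z|\ge1$. Since $\|\nabla\tilde U\|_{L^\infty}\le C_RN$, we have
\[
M_p[\nabla\tilde U]\le\|\nabla\tilde U\|_{L^\infty}^\theta M_q[\nabla\tilde U]^{1-\theta}\le C_RN^\theta\big(1+M_q[\nabla\tilde U]\big).
\]
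As $\tilde U$ is bounded in $H^k$, Lemma~\ref{trace} gives \eqref{gbound}.
\end{proof}

By \eqref{speed} and Gr\"onwall's inequality, for each $R_0\ge1$ there is $R$ such that every trajectory that meets $\overline{B_{R_0}}$ stays in $B_R$ throughout $[0,T)$. It also follows that $\eta(t)$ converges locally uniformly to a continuous map $\eta_T$.

\subsection{Proof of partial regularity}\label{sec:proof}

We prove a quantitative statement, which will also be used for Type~I singularities.

\begin{proposition}\label{quant}
Let $R_0$ and $R$ be as above. There are constants $C_*$ and $c_*\in(0,1]$, depending only on $R_0,n,k,\theta,E,T$ and $\int_0^TN^\theta$, with the following property. Let $\mu$ be a probability measure on a compact set $K\subset\overline{B_{R_0}}$, and suppose that $t_0\in[0,T)$ satisfies
\begin{equation}\label{small}
C_*\big(1+\cE(\mu)^{1/2}\big)\int_{t_0}^TN^\theta\,dt<1.
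\end{equation}
Put $W_*=1+\sup_{B_{R+1}}|W(t_0)|$. Then there is a trajectory $x(t)$ that converges to a point $x_*\in K$ as $t\nearrow T$, such that the bounds of Theorem~\ref{criterion} hold on $B(x(t),c_*/W_*)$ uniformly for $t\in[t_0,T)$. In particular $\operatorname{dist}(x_*,S)\ge c_*/W_*$.
\end{proposition}

\begin{proof}
Take $g$ from Lemma~\ref{bounds}, and let $C_*=2nC_R$ with $C_R$ as in \eqref{gbound}. Choose times $t_j\nearrow T$ with $t_j>t_0$. Apply Proposition~\ref{good} on $[t_0,t_j]$, with $\mu$ placed at time $t_j$. By \eqref{small} the exceptional set has $\mu$-measure less than $1$. Hence there are $y_j\in B_R$ with
\[
\eta(t_j,y_j)\in K,\qquad\int_{t_0}^{t_j}g(t,\eta(t,y_j))\,dt\le1.
\]
Pass to a subsequence with $y_j\to y_*$, and put $x(t)=\eta(t,y_*)$. By the locally uniform convergence of the flow, $x(t)\to x_*:=\eta_T(y_*)\in K$. Since $g$ is continuous in $x$ and bounded on compact time intervals,
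\[
\int_{t_0}^{t'}g(t,x(t))\,dt\le1\qquad\text{for every }t'<T.
\]
Now apply Theorem~\ref{criterion} on $[t_0,t']$ with $\lambda=1$ and $\tau=T$. The quantity $E_1$ is controlled by \eqref{energy}, so the resulting bounds do not depend on $t'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Suppose that a compact set $K\subset S$ carries a probability measure $\mu$ with $\cE(\mu)<\infty$. Since $N^\theta$ is integrable, \eqref{small} holds for $t_0$ close to $T$. Proposition~\ref{quant} then gives a point of $K$ at positive distance from $S$, which is absurd.

(2) For each $x$ the points $\eta(t)^{-1}(x)$ stay bounded, and $\eta_T$ maps any of their limit points to $x$. So $\eta_T$ is onto. Suppose that $\eta_T(y)=x\notin S$. For $t$ near $T$, the trajectories starting near $y$ lie in a ball on which all derivatives of $U$ are bounded. Therefore $\eta(t)$ converges smoothly near $y$, with Jacobian bounded away from zero. If also $\eta_T(y')=x$, then Gr\"onwall's inequality in that ball shows that the two trajectories coincide. Hence $y'=y$.

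(3) The translates $U(t,x+\cdot)$, $x\in\R^n$, satisfy \eqref{energy} with a common constant. Apply Proposition~\ref{quant} to each of them, with $R_0=1$ and with $\mu$ the normalized Lebesgue measure on $\overline{B_{c_*/4}}$. A single $t_0$ satisfies \eqref{small} for all $x$. Since $W(t_0)\in H^\infty$, there is $L$ such that $W_*\le2$ whenever $|x|\ge L$.

For such $x$ we obtain a tube of radius $c_*/2$ whose central trajectory ends within $c_*/4$ of $x$. The bounds in this tube are independent of $x$. By \eqref{speed}, applied to the translate, the tube contains $[t',T)\times B(x,c_*/8)$ for some $t'<T$ independent of $x$. Thus $S\subset B_L$, and $\nabla U$ is bounded on $[t',T)\times\{|x|\ge L\}$. If $S$ is empty, then by compactness $\nabla U$ is bounded on all of $[0,T)\times\R^n$. By Lemma~\ref{lwp}, $T$ is then not maximal.
\end{proof}

\subsection{Type I singularities}\label{sec:typeone}

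\begin{theorem}\label{typeone}
Let $1\le k<n/2+1$. Let $U$ be a classical solution of \eqref{epdiff} or \eqref{incomp} that satisfies \eqref{energy} and $\|\nabla U(t)\|_{L^\infty}\le C_0/(T-t)$ on $[0,T)$. Then
\[
\dim_HS\le\max\{\alpha-\gamma,0\}<n+2-2k,
\]
where $\gamma>0$ depends only on $n$, $k$ and $C_0$.
\end{theorem}

\begin{proof}
Fix $\theta\in[0,1)$ with $\theta>1-2/\alpha$, fix $R_0>1$, and let $t_0=T-\tau$ with $\tau$ small. Then $\int_{t_0}^TN^\theta\le C\tau^{1-\theta}$. Integrating \eqref{transport} along trajectories gives $W_*\le C\tau^{-m}$, where $m>0$ depends only on $n$ and $C_0$. Hence $c_*/W_*\ge2r$ for $r=c\tau^m$, with a suitable $c>0$.

Let $K_r$ be the closed $r$-neighborhood of $S\cap B_{R_0-1}$. No point of $K_r$ has distance at least $2r$ from $S$. So \eqref{small} fails for every probability measure $\mu$ on $K_r$. For small $r$ this means that
\begin{equation}\label{lower}
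\cE(\mu)\ge c\,\tau^{-2(1-\theta)}=c'r^{-\gamma},\qquad\gamma:=2(1-\theta)/m.
\end{equation}

Suppose that $0<a<\dim_H(S\cap B_{R_0-1})$. Then $a<\alpha$ by Theorem~\ref{main}. Frostman's lemma gives a probability measure on this set with $\mu_0(B(x,\rho))\le C\rho^a$ for all $x$ and $\rho$. Its mollification $\mu$ at scale $r$ is supported in $K_r$, has density at most $Cr^{a-n}$, and satisfies $\mu(B(x,\rho))\le C\rho^a$ for $\rho\ge r$. These bounds give $\cE(\mu)\le Cr^{a-\alpha}$, both for $k>1$ and for $k=1$. Comparing with \eqref{lower} as $r\to0$ yields $a\le\alpha-\gamma$. Since $\gamma$ does not depend on $R_0$, the theorem follows.
\end{proof}

\subsection{Optimality of the dimension}\label{sec:sharp}

The examples come from the radial mechanism of \cite{BPV25,BHPV}, run at a small scale in the lowest dimension in which $k$ is subcritical. We use the following fact from those papers. Let $1\le k<j/2+1$ and $e=j+2-2k$. On $\R^j$, convolution with the fundamental solution of $(-\Delta)^k$ maps the radial field $\omega(r)\partial_r$ to $u(r)\partial_r$, where
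\[
u(r)=\int_0^\infty\cG(r,s)s^{j-1}\omega(s)\,ds.
\]
The kernel is symmetric, and for $r\le s$ it equals $Crs^{1-e}\,{}_2F_1(1-k,\frac e2;\frac j2+1;\frac{r^2}{s^2})$ with $C>0$. It satisfies
\begin{equation}\label{bpv}
\partial_r\cG+\frac{e-1}r\,\cG\ge0\quad(s<r),\qquad\qquad\partial_r\cG+\frac{e-1}r\,\cG\ge c\,s^{1-e}\quad(s>r),
\end{equation}
with $c>0$. For integer $k$ this is in \cite[Sections 4.2 and 4.3]{BPV25}. For real $k$ see \cite[Proposition 9 and the proof of Theorem 5]{BHPV}.

\begin{proposition}\label{sharp}
Let $\sigma=1$, $1\le k<n/2+1$ and $j=\lfloor2k\rfloor-1$. There is a smooth solution of \eqref{epdiff} of finite energy on $\R^j\times\mathbb T^{n-j}$ with a Type~I singularity, whose singular set in $\R^n$ contains an affine subspace of dimension $n-j=\lceil\alpha\rceil-1$.
\end{proposition}

\begin{proof}
We have $1\le j\le n$, $e\in(0,1]$ and $k>j/2$. We first work on $\R^j$. Take a smooth, nonzero initial momentum $\omega_0(r)\partial_r$ with $\omega_0\le0$, supported in $B_L$, where $L\le1$ will be chosen small. By uniqueness the solution of Lemma~\ref{lwp} is radial. By \eqref{cauchy}, its momentum $\omega\partial_r$ satisfies $\omega\le0$.

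The Bessel kernel $G$ of $(1-\Delta)^{-k}$ is radially decreasing, so $U=G*\Omega=-v\,\partial_r$ with $v\ge0$. Consequently the momentum stays supported in $B_L$. The function $z=-r^{j-1}\omega\ge0$ satisfies $z_t=(vz)_r+v_rz$. Define $Y=\int_0^\infty z\,r^{1-e}\,dr>0$. Integration by parts gives
\begin{equation}\label{Y}
Y'=\int_0^\infty z\,r^{1-e}\Big(v_r+\frac{e-1}r\,v\Big)dr.
\end{equation}

The series expansion of the Bessel kernel has the form $G(x)=f_1(|x|^2)-|x|^{2-e}f_2(|x|^2)$, with $f_1,f_2$ entire and $f_2(0)>0$. Thus $G$ is the sum of a positive multiple of the fundamental solution of $(-\Delta)^k$ and a radial function $H\in C^2$. Since $\Omega$ is odd, on $B_1$ we have
\[
|\nabla(H*\Omega)(x)|\le\frac12\int|\nabla H(x-y)-\nabla H(x+y)|\,|\Omega(y)|\,dy\le C\int|y|\,|\Omega|\,dy\le CL^eY.
\]
Also $H*\Omega$ vanishes at the origin. Combining this with \eqref{bpv} and \eqref{Y}, we find
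\[
Y'\ge c\int_0^\infty z(r)r^{1-e}\int_r^\infty z(s)s^{1-e}\,ds\,dr-CL^eY^2=\Big(\frac c2-CL^e\Big)Y^2.
\]
For small $L$ this gives $Y'\ge c'Y^2$ with $c'>0$. Hence the maximal time $T$ is finite and $Y(t)\le1/(c'(T-t))$.

The same symmetrization, together with the global bound $|\nabla G(x-y)-\nabla G(x+y)|\le C|y|^{1-e}$, gives $\|\nabla U\|_{L^\infty}\le CY$. So the singularity is of Type~I. By Theorem~\ref{main}(3), the singular set $S_j\subset\R^j$ is nonempty.

Finally, as observed in \cite[Section 3.2]{BPV25}, the field $(x',x'')\mapsto(U(t,x'),0)$ solves \eqref{epdiff} on $\R^j\times\R^{n-j}$. It is periodic in $x''$, and its singular set is $S_j\times\R^{n-j}$.
\end{proof}

\section{Continuation past the time of breakdown}\label{sec:continuation}

In this section $\sigma=1$, $k\ge1$ and $n/2<k<n/2+1$. We write $\|U\|_{H^k}^2=\langle AU,U\rangle$. Test fields $\phi$ belong to $H^\infty$, and they are divergence free in the case of \eqref{incomp}. By \eqref{weakform}, the weak form of either equation is $\frac d{dt}\langle U,\phi\rangle_{H^k}=Q_0(\phi;U)$, where
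\[
Q_\eps(\phi;U)=\langle A_\eps U,\nabla_U\phi-\nabla_\phi U\rangle.
\]
Lemma~\ref{form} below shows that $Q_0(\phi;\cdot)$ extends continuously to $H^k$.

\begin{theorem}\label{continuation}
Let $U$ be an $H^\infty$ solution of \eqref{epdiff} or \eqref{incomp} with maximal time $T<\infty$, and let $E=\|U(0)\|_{H^k}$. Then $U$ extends to a weakly continuous map $[0,\infty)\to H^k$ with $\|U(t)\|_{H^k}\le E$. There is a closed set $\cS\subset[T,\infty)\times\R^n$, with time slices $\cS_t$, such that the following hold.
\begin{enumerate}
\item Outside $\cS$, the fields $U$ and $W$ are continuous together with all their spatial derivatives, and they solve \eqref{transport} classically.
\item $\Cp(\cS_t)\le CE^2(t-T)^2$ for all $t\ge T$, where $C$ depends only on $n$ and $k$.
\item In the case of \eqref{incomp}, $|\cS_t|=0$ for all $t$.
\item For all $t\le t'$ and all test fields $\phi$,
\[
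\Big|\langle U(t')-U(t),\phi\rangle_{H^k}-\int_t^{t'}Q_0(\phi;U)\,ds\Big|\le C\|\phi\|_{H^{k+n+3}}\int_t^{t'}\big(E^2-\|U\|_{H^k}^2\big)\,ds.
\]
\end{enumerate}
\end{theorem}

Property (4) is what we mean by a \emph{dissipative solution}: the error in the weak form is bounded by the lost energy, in the spirit of \cite{DM,EL}.

\subsection{The weak form}

Write $J_\eps=A_\eps^{1/2}$.

\begin{lemma}\label{form}
We have $Q_\eps(\phi;U)=\langle L_\eps J_\eps U,J_\eps U\rangle$, where the operators $L_\eps$ are bounded on $L^2$ with norm at most $C\|\phi\|_{H^{k+n+3}}$. As $\eps\to0$, both $L_\eps\to L_0$ and $L_\eps^*\to L_0^*$ strongly.
\end{lemma}

\begin{proof}
Integration by parts gives the formula with
\[
L_\eps Z=J_\eps\big((\nabla\phi)J_\eps^{-1}Z\big)-[J_\eps,\nabla_\phi]J_\eps^{-1}Z+\tfrac12\dv(\phi)Z.
\]
Uniformly in $\eps$, the symbol $m_\eps$ of $J_\eps$ satisfies $m_\eps(\xi)\le C\langle\xi-\xi'\rangle^{k+1}m_\eps(\xi')$ and $|\nabla m_\eps(\xi)|\le Cm_\eps(\xi)/\langle\xi\rangle$. Hence
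\[
|m_\eps(\xi)-m_\eps(\xi')|\,|\xi'|\le C\langle\xi-\xi'\rangle^{k+3}m_\eps(\xi').
\]
In Fourier variables, $L_\eps$ therefore has a kernel bounded by $C\langle\xi-\xi'\rangle^{k+3}|\hat\phi(\xi-\xi')|$. This kernel converges pointwise as $\eps\to0$. Young's inequality and dominated convergence complete the proof.
\end{proof}

\subsection{Proof of the continuation theorem}

\begin{proof}[Proof of Theorem~\ref{continuation}]
\emph{Step 1: construction.} Let $V$ be the solution of \eqref{impulse} with $\eps=0$ and $V(0)=AU(0)$. Choose $T_j\nearrow T$ and $\eps_j\searrow0$. Let $(U^j,V^j)$ equal $(U,V)$ before time $T_j$. From time $T_j$ on, let it be the solution of \eqref{impulse} with $\eps=\eps_j$ and $V^j(T_j)=V(T_j)$. This solution is global by Lemma~\ref{lwp}, and $W^j$ is continuous at $T_j$.

Since $A_{\eps_j}^{-1}\le A^{-1}$, the switch does not increase the energy. Writing $\eps$ for the value in use at time $t$, we thus have
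\[
\|U^j(t)\|_{H^k}\le\|J_\eps U^j(t)\|_{L^2}\le E.
\]
By \eqref{weakform}, the function $\langle V^j,\phi\rangle=\langle A_\eps U^j,\phi\rangle$ has derivative $Q_\eps(\phi;U^j)$. By Lemma~\ref{form} these functions are uniformly Lipschitz in $t$. They differ from $\langle U^j,\phi\rangle_{H^k}$ by $O(\eps_j)$. By the Arzel\`a--Ascoli theorem, along a subsequence $U^j(t)$ converges weakly in $H^k$ for every $t$. The limit is weakly continuous and agrees with $U$ on $[0,T)$. We again call it $U$.

\emph{Step 2: property (4).} For fixed $t$, the fields $Z^j=J_\eps U^j$ converge weakly in $L^2$ to $Z=J_0U$. Hence $\limsup\|Z^j-Z\|_{L^2}^2\le E^2-\|U\|_{H^k}^2$. By Lemma~\ref{form},
\[
Q_\eps(\phi;U^j)-Q_0(\phi;U)=\langle L_\eps(Z^j-Z),Z^j-Z\rangle+o(1).
\]
All these quantities are uniformly bounded, so integration in time and Fatou's lemma give (4).

\emph{Step 3: regular points.} Let $\cS$ be the complement of the largest open set on which (1) holds. Since $\alpha<2$, we can fix $p\in(n,2n/\alpha)$. Then $g^j=CM_p[\nabla U^j]$ is a Morrey bound for $U^j$ at every point. Let $t_0<T\le t_1<t_2$, let $X^j(t,x)$ be the trajectory of $U^j$ through $x$ at time $t_1$, and put
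\[
\Lambda^j(x)=\int_{t_0}^{t_2}g^j(t,X^j(t,x))\,dt.
\]
We claim that no compact set $K\subset\cS_{t_1}$ contains points $x_j$ for which $\Lambda^j(x_j)$ is bounded.

Suppose otherwise, and pass to a subsequence with $x_j\to x_*\in K$. For large $j$ we have $W^j(t_0)=W(t_0)\in H^\infty$. Theorem~\ref{criterion} then bounds all spatial derivatives of $U^j$ and $W^j$, uniformly in $j$, in a tube of fixed radius around $X^j(\cdot,x_j)$. Since $k>n/2$, the fields $U^j$ are uniformly bounded. So for large $j$ these tubes contain a fixed neighborhood of $(t_1,x_*)$.

For each $t$, $U^j(t)\to U(t)$ and $W^j(t)\to W(t)$ as distributions. In this neighborhood the convergence therefore holds with all spatial derivatives, and \eqref{transport} passes to the limit. The same bounds upgrade weak continuity in time to continuity of all spatial derivatives. Thus $(t_1,x_*)\notin\cS$, a contradiction.

\emph{Step 4: the size of $\cS$.} Let $\mu$ be a probability measure of finite energy on a compact set $K\subset\cS_{t_1}$. By Lemma~\ref{trace}, Proposition~\ref{good} applies to $U^j$ with $b=CE\,\cE(\mu)^{1/2}$, both on $[t_0,t_1]$ and on $[t_1,t_2]$. Therefore
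\[
\mu\{\Lambda^j>2\}\le2nCE\,\cE(\mu)^{1/2}(t_2-t_0).
\]
By Step 3 the right side cannot be less than $1$. Letting $t_0\nearrow T$ and $t_2\searrow t_1$ gives $2nCE\,\cE(\mu)^{1/2}(t_1-T)\ge1$, which is (2).

For \eqref{incomp} the flows preserve volume. Since $M_p$ is bounded on $L^{2n/\alpha}$ and $H^{k-1}\subset L^{2n/\alpha}$, we have
\[
\|\Lambda^j\|_{L^{2n/\alpha}}\le CE\,(t_2-t_0).
\]
By Chebyshev's inequality, any compact set of positive measure contains points $x_j$ for which $\Lambda^j(x_j)$ is bounded. By Step 3 it cannot lie in $\cS_{t_1}$. This proves (3).
\end{proof}

\subsection{Towards lower orders and weak solutions}\label{sec:future}

The order $k=n/2$ enters our argument through the requirement $p>n$, which makes the singularity in \eqref{gradient} integrable. A heuristic suggests that the restriction is not merely technical. For $k\le n/2$ the energy does not bound the velocity. A shrinking packet of momentum could then accelerate, cover an infinite distance before time $T$, and pass arbitrarily close to every point of a torus. Condition \eqref{rate} rules this out through \eqref{speed}. We do not know whether such solutions exist.

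Between Theorem~\ref{main} and Proposition~\ref{sharp} there remains the question whether smooth data can produce singular sets of non-integer dimension between $\lceil\alpha\rceil-1$ and $\alpha$. It is also open whether the continuation in Theorem~\ref{continuation} can be chosen so that the error in (4) vanishes, which would make it a global weak solution. Finally, the two criteria of Section~\ref{sec:criteria} are local, and we expect them to extend to general elliptic inertia operators on closed manifolds.

\begin{thebibliography}{99}
\small
\bibitem{AH} D. R. Adams and L. I. Hedberg. \emph{Function Spaces and Potential Theory}. Springer, 1996.
\bibitem{Arnold} V. Arnold. Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits. \emph{Ann. Inst. Fourier} 16 (1966).
\bibitem{BEK} M. Bauer, J. Escher and B. Kolev. Local and global well-posedness of the fractional order EPDiff equation on $\R^d$. \emph{J. Differential Equations} 258 (2015).
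\bibitem{BHPV} M. Bauer, K. Habermann, S. C. Preston and J. Valletta. Breakdown of smooth solutions to the subcritical, fractional EPDiff equation. arXiv:2612.06552 (2026).
\bibitem{BKP} M. Bauer, B. Kolev and S. C. Preston. Geodesic completeness of the $H^{3/2}$ metric on $\mathrm{Diff}(S^1)$. \emph{Monatsh. Math.} 193 (2020).
\bibitem{BPV24} M. Bauer, S. C. Preston and J. Valletta. Liouville comparison theory for breakdown of Euler--Arnold equations. \emph{J. Differential Equations} 407 (2024).
\bibitem{BPV25} M. Bauer, S. C. Preston and J. Valletta. Breakdown of smooth solutions to the subcritical EPDiff equation. \emph{Calc. Var. Partial Differential Equations} 64 (2025), 219. arXiv:2503.19780.
\bibitem{Beg} M. F. Beg, M. I. Miller, A. Trouv\'e and L. Younes. Computing large deformation metric mappings via geodesic flows of diffeomorphisms. \emph{Int. J. Comput. Vis.} 61 (2005).
\bibitem{BJ} D. Bresch and P.-E. Jabin. Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor. \emph{Ann. of Math.} 188 (2018).
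\bibitem{BC} A. Bressan and A. Constantin. Global conservative solutions of the Camassa--Holm equation. \emph{Arch. Ration. Mech. Anal.} 183 (2007).
\bibitem{BV} M. Bruveris and F.-X. Vialard. On completeness of groups of diffeomorphisms. \emph{J. Eur. Math. Soc.} 19 (2017).
\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg. Partial regularity of suitable weak solutions of the Navier--Stokes equations. \emph{Comm. Pure Appl. Math.} 35 (1982).
\bibitem{CH} R. Camassa and D. D. Holm. An integrable shallow water equation with peaked solitons. \emph{Phys. Rev. Lett.} 71 (1993).
\bibitem{CC} L. Caravenna and G. Crippa. A directional Lipschitz extension lemma, with applications to uniqueness and Lagrangianity for the continuity equation. \emph{Comm. Partial Differential Equations} 46 (2021).
\bibitem{CL} D. Chae and J.-G. Liu. Blow-up, zero $\alpha$ limit and the Liouville type theorem for the Euler--Poincar\'e equations. \emph{Comm. Math. Phys.} 314 (2012).
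\bibitem{CW} D. Chae and J. Wolf. Localized non blow-up criterion of the Beale--Kato--Majda type for the 3D Euler equations. arXiv:1711.06415.
\bibitem{CDM} M. Colombo, C. De Lellis and A. Massaccesi. The generalized Caffarelli--Kohn--Nirenberg theorem for the hyperdissipative Navier--Stokes system. \emph{Comm. Pure Appl. Math.} 73 (2020).
\bibitem{CE} A. Constantin and J. Escher. Wave breaking for nonlinear nonlocal shallow water equations. \emph{Acta Math.} 181 (1998).
\bibitem{CD} G. Crippa and C. De Lellis. Estimates and regularity results for the DiPerna--Lions flow. \emph{J. Reine Angew. Math.} 616 (2008).
\bibitem{DM} R. J. DiPerna and A. J. Majda. Oscillations and concentrations in weak solutions of the incompressible fluid equations. \emph{Comm. Math. Phys.} 108 (1987).
\bibitem{EL} T. Eiter and R. Lasarzik. Existence of energy-variational solutions to a class of hyperbolic conservation laws. \emph{Calc. Var. Partial Differential Equations} 63 (2024).
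\bibitem{HM} D. D. Holm and J. E. Marsden. Momentum maps and measure-valued solutions (peakons, filaments, and sheets) for the EPDiff equation. In \emph{The Breadth of Symplectic and Poisson Geometry}, Birkh\"auser, 2005.
\bibitem{HMR} D. D. Holm, J. E. Marsden and T. S. Ratiu. The Euler--Poincar\'e equations and semidirect products with applications to continuum theories. \emph{Adv. Math.} 137 (1998).
\bibitem{KP} N. H. Katz and N. Pavlovi\'c. A cheap Caffarelli--Kohn--Nirenberg inequality for the Navier--Stokes equation with hyper-dissipation. \emph{Geom. Funct. Anal.} 12 (2002).
\bibitem{KKY} Y. Kim, B. Kwon and J. Yoon. Sharp regularity of gradient blow-up solutions in the Camassa--Holm equation. arXiv:2412.00558.
\bibitem{LS} T. M. Leslie and R. Shvydkoy. The energy measure for the Euler and Navier--Stokes equations. \emph{Arch. Ration. Mech. Anal.} 230 (2018).
\bibitem{LYZ} D. Li, X. Yu and Z. Zhai. On the Euler--Poincar\'e equation with non-zero dispersion. \emph{Arch. Ration. Mech. Anal.} 210 (2013).
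\bibitem{Mattila} P. Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.
\bibitem{MM} D. Mumford and P. W. Michor. On Euler's equation and `EPDiff'. \emph{J. Geom. Mech.} 5 (2013).
\bibitem{PW} S. C. Preston and P. Washabaugh. Euler--Arnold equations and Teichm\"uller theory. \emph{Differential Geom. Appl.} 59 (2018).
\bibitem{Scheffer} V. Scheffer. Partial regularity of solutions to the Navier--Stokes equations. \emph{Pacific J. Math.} 66 (1976).
\bibitem{Stein} E. M. Stein. \emph{Harmonic Analysis}. Princeton University Press, 1993.
\bibitem{Vasseur} A. Vasseur. Higher derivatives estimate for the 3D Navier--Stokes equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010).
\end{thebibliography}

\end{document}
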